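# A square summability criterion for infinite dimensional equations of Ornstein–Uhlenbeck type

Claude

*Autonomous unpublished manuscript*

**Abstract.** On $\ell^2$, let
$$\mathcal Lf(x)=\tfrac12\sum_{i,j}a_{ij}(x)D_{ij}f(x)-\sum_i\lambda_ix_ib_i(x)D_if(x),$$
where $\sum\lambda_i^{-1}<\infty$ and the coefficients are continuous, bounded and uniformly nondegenerate. We prove that the martingale problem has exactly one solution if the oscillations of $a_{ij}$, $i\le j$, and of $b_j$ over distances $\lambda_j^{-1/2}$ are square summable. For nonconstant $b_j$ we also need a condition on the starting point and a logarithmic decay condition. No Hölder or Dini continuity is required. Conversely, every sequence that is not square summable bounds the oscillations of a diagonal operator for which uniqueness fails from every starting point.

## 1. Introduction

Suppose $0<\lambda_1\le\lambda_2\le\cdots$ and $\sum\lambda_i^{-1}<\infty$. Our subject is uniqueness in law for the system
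$$dX^i_t=\sum_j\sigma_{ij}(X_t)\,dW^j_t-\lambda_ib_i(X_t)X^i_t\,dt,\qquad i\ge1,\tag{1.1}$$
driven by independent Brownian motions. With $a=\sigma\sigma^*$, this is the question of uniqueness in the martingale problem for
$$\mathcal Lf(x)=\tfrac12\sum_{i,j}a_{ij}(x)D_{ij}f(x)-\sum_i\lambda_ix_ib_i(x)D_if(x).\tag{1.2}$$

The $j$th coordinate fluctuates on the scale $\lambda_j^{-1/2}$, and we measure the coefficients on that scale. Write $\omega_f$ for the modulus of continuity of $f$. In its simplest form our main theorem gives existence and uniqueness from $y$ when
$$\sum_{i\le j}\omega_{a_{ij}}(\lambda_j^{-1/2})^2+\sum_j(1+\lambda_jy_j^2)\,\omega_{b_j}(\lambda_j^{-1/2})^2<\infty\tag{1.3}$$
and $\omega_{b_j}(\lambda_j^{-1/2})=O((\log\lambda_j)^{-1-\epsilon})$ for some $\epsilon>0$. The full statement is Theorem 5.4.

The operator (1.2) was studied by Athreya, Bass, Gordina and Perkins [ABGP]. Their Theorem 5.7 assumes
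$$\sum_{i\le j}|a_{ij}|_{C^\alpha}\lambda_j^{-\alpha/2}<\infty,\qquad \sum_j\lambda_j^{1/2}|b_j|_{C^\alpha}<\infty.\tag{1.4}$$
It also assumes that $\lambda_j\ge cj^p$ with $p>1$, that $a$ is continuous on certain compact sets for the norm $\sum_{i,j}|a_{ij}|$, and that the coordinates of $y$ decay at a prescribed rate. We remove these three assumptions and weaken both parts of (1.4); see Corollary 5.5.

Other work concerns constant $b_i$. Zambotti [Z] treated Hölder continuous trace class perturbations of a constant covariance. Bass and Perkins [BP] took $\lambda_j\asymp j^2$ and Toeplitz matrices with off-diagonal decay, under a strengthened Hölder condition of order above $1/2$. For $\lambda_j\asymp j^p$, Han [H1] allowed general $\sigma$ of Hölder order above $\frac12+\frac1{2p}$. For bounded uniformly elliptic $a$ our theorem lowers this to $1/p$, and no smaller order suffices. Han [H2], [H3] has since reached every positive order for the scalar heat equation with a pointwise noise coefficient. That result uses the spatial structure of the equation and does not follow from ours.

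In method, the closest paper is that of Lu, Yang and Li [LYL]. Answering a question of Priola [Pr], they prove uniqueness for additive noise and drift $-\lambda_ix_i+\lambda_i^{1/2}f_i(x)$, with $f:\ell^2\to\ell^2$ continuous and of linear growth. They estimate a gradient in $L^2$ of the occupation measure of an Ornstein–Uhlenbeck process and then compare occupation densities. Proposition 5.1 below follows the same scheme, which descends from Stroock and Varadhan [SV]. Our reference process has variable coefficients, however, and we need second derivatives.

Three points are new.

1. *A sharp criterion.* For every eigenvalue sequence, square summability is necessary and sufficient for bounds on the oscillations of $a$ over dyadic spectral blocks to force uniqueness (Corollary 6.2). There is a parallel with $g$-measures, where square summable variations give uniqueness [JO] and $\ell^{2+\epsilon}$ variations do not [BHS].

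2. *State dependent rates.* The $b_j$ multiply the unbounded part of the drift, yet they may be about as rough as the $a_{jj}$. For instance, if $\lambda_j=j^2$ and $y_j=O(1/j)$, bounded $C^\alpha$ norms with $\alpha>1/2$ are enough. A restriction on $y$ is unavoidable in general (Example 6.4).

3. *The reference operator.* We do not freeze coefficients. We smooth each spectral block on its own scale, and prove a dimension-free estimate for the second derivatives of the resolvent of the resulting operator.

Section 2 fixes notation and Section 3 proves the resolvent estimate. Existence and uniqueness are treated in Sections 4 and 5, and the counterexamples in Section 6. The letters $c$ and $C$ denote positive constants that may change from line to line.

## 2. Preliminaries

Let $H=\ell^2$, with basis $(e_j)$ and norm $|\cdot|$. The Hilbert–Schmidt norm is $|\cdot|_2$, and $|f|_{C^\alpha}$ is the Hölder seminorm. For the operator (1.2) we always assume
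$$0<\lambda_1\le\lambda_2\le\cdots,\qquad \sum_j\lambda_j^{-1}<\infty.\tag{2.1}$$
We also assume, for some $\gamma\in(0,1]$,
$$a_{ij}=a_{ji}\text{ and }b_i\text{ are continuous},\qquad \gamma I\le a\le\gamma^{-1}I,\qquad\gamma\le b_i\le\gamma^{-1}.\tag{2.2}$$

Set $I_0=\{j:\lambda_j<4\}$ and $I_k=\{j:4^k\le\lambda_j<4^{k+1}\}$ for $k\ge1$. If $N_k$ is the cardinality of $I_k$, then $\sum N_k4^{-k}<\infty$. With $\kappa_0=\gamma(\lambda_1\wedge\frac14)$ we have
$$\kappa_0\le4^{-k}\lambda_jb_j\le\kappa_0^{-1},\qquad j\in I_k.\tag{2.3}$$
Let $\Pi_k$ be the projection onto $E_k=\operatorname{span}\{e_j:j\in I_k\}$, and $\pi_n$ the projection onto $H_n=E_0\oplus\cdots\oplus E_n$. For a matrix $M$, let $M^{(k)}$ retain the entries with $i\vee j\in I_k$ and have zeros elsewhere.

We need drifts more general than $g_i(x)=\lambda_ib_i(x)x_i$. A *pair* $(a,g)$ stands for the operator
$$\mathcal L=\tfrac12\sum a_{ij}D_{ij}-\sum g_iD_i.$$
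Let $X$ be the coordinate process on $C([0,\infty),H)$. A law on this space *solves the martingale problem from $y$* if $X_0=y$ a.s. and $f(X_t)-\int_0^t\mathcal Lf(X_s)ds$ is a martingale for each $C_b^2$ function $f$ of finitely many coordinates.

A finite dimensional process $Y$ has *characteristics* $(\Gamma_t,v_t)$ if $Y_t+\int_0^tv_s\,ds$ is a continuous local martingale with bracket $\int_0^t\Gamma_s\,ds$. Under a solution of the martingale problem, $\pi_nX$ has characteristics $(\pi_na(X_t)\pi_n,\pi_ng(X_t))$.

For a symmetric matrix $M$ and a sequence $v$, put
$$|(M,v)|_*^2=|M|_2^2+\sum_k4^{-k}|\Pi_kv|^2.$$
Two pairs are *within $\delta$* of each other if their difference has $|\cdot|_*\le\delta$ at every point.

**Definition 2.1.** Let $\kappa\in(0,1]$. A pair $(a,g)$ is *$\kappa$-regular* if $\Pi_kg(x)=4^kG_k(\Pi_kx,x)$, where $G_k:E_k\times H\to E_k$, and the following hold for some $(\varepsilon_k)\in\ell^2$.

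- (R1) $\kappa I\le a\le\kappa^{-1}I$ and $|a^{(k)}(x)-a^{(k)}(x')|_2\le2^k\varepsilon_k|x-x'|$.
- (R2) $|G_k(\xi,x)-G_k(\xi',x')|\le\kappa^{-1}|\xi-\xi'|+\varepsilon_k|x-x'|$.
- (R3) $\langle G_k(\xi,x)-G_k(\xi',x),\xi-\xi'\rangle\ge\kappa|\xi-\xi'|^2$.
- (R4) $|G_k(0,x)|\le\varepsilon_k$.

A pair is *admissible* if there is a $\kappa$ such that, for every $\delta>0$, it is within $\delta$ of a $\kappa$-regular pair. The sequence $(\varepsilon_k)$ may depend on $\delta$.

Kirszbraun's theorem states that a 1-Lipschitz map from a subset of a Hilbert space to a Hilbert space has a 1-Lipschitz extension to the whole space. We use a familiar consequence; compare Minty [M].

**Lemma 2.2.** *Let $\iota:K\to\mathcal H_1$ and $h:K\to\mathcal H_2$ be maps from a set into Hilbert spaces, with*
$$|h(x)-h(x')|^2\le|\iota(x)-\iota(x')|^2+2r^2.$$
*There is a 1-Lipschitz $\tilde h:\mathcal H_1\to\mathcal H_2$ with $|h-\tilde h\circ\iota|\le r$ on $K$.*

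**Proof.** The map $(\iota(x),r1_{\{x\}})\mapsto h(x)$ is 1-Lipschitz on a subset of $\mathcal H_1\oplus\ell^2(K)$. Extend it, and restrict the extension to $\mathcal H_1\oplus\{0\}$. ∎

Write $\operatorname{Ch}(\Gamma)$ for the lower triangular matrix $\sigma$ with positive diagonal such that $\sigma\sigma^*=\Gamma$.

**Lemma 2.3.** *Let $\Gamma,\Gamma'$ be symmetric matrices on $H_n$ with spectra in $[\kappa/2,2/\kappa]$. If $w_0\ge w_1\ge\cdots\ge0$, then*
$$\sum_kw_k\big|\Pi_k(\operatorname{Ch}\Gamma-\operatorname{Ch}\Gamma')\big|_2^2\le c(\kappa)\sum_kw_k\big|(\Gamma-\Gamma')^{(k)}\big|_2^2.$$

**Proof.** Differentiate $\sigma\sigma^*=\Gamma$ along the segment joining the two matrices. The matrix $L=\sigma^{-1}\dot\sigma$ is lower triangular, so
$$|L|_2\le|L+L^*|_2=|\sigma^{-1}\dot\Gamma(\sigma^*)^{-1}|_2.$$
Thus $\operatorname{Ch}$ is Lipschitz for $|\cdot|_2$, with a constant depending only on $\kappa$. The first rows of $\operatorname{Ch}\Gamma$ form the factor of the corresponding upper left corner of $\Gamma$. This proves the inequality for $w_k=1_{(k\le l)}$. The general case follows by taking positive combinations. ∎

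## 3. Estimates

In this section the state space is $H_n$. We assume (R1)–(R3) there, that each $G_k(0,\cdot)$ is bounded, and that $a$ and the $G_k$ have bounded derivatives of every positive order. Constants written $c$ or $c_1$ depend only on $\kappa$. In particular they do not depend on $n$.

Let $P_t$ be the diffusion semigroup. It maps $C_b^r$ boundedly into itself, uniformly for $t\le1$, and $P_1$ maps $C_b$ boundedly into $C_b^r$, for every $r$; see [Ce, Chapter 1]. Fix $\lambda>0$ and put
$$Q_t=e^{-\lambda t}P_t,\qquad R_\lambda=\int_0^\infty Q_t\,dt.$$
For $w\in C_b^\infty$, every spatial derivative of $Q_tw$ is therefore $O(e^{-\lambda t})$ uniformly in $x$, and $R_\lambda w\in C_b^\infty$. These facts serve only to justify the calculations.

Let $\nu$ be a finite measure with finite second moment, and define $m$ by $\int f\,dm=\int R_\lambda f\,d\nu$. Since $\langle g(x),x\rangle\ge\frac\kappa2|x|^2-C$, the measure $m$ also has a finite second moment. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(m)$.

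We have $\int P_t(h^2)\,dm\le e^{\lambda t}\|h\|^2$, so $Q_t$ is a contraction on $L^2(m)$. For $h\in C_b^\infty$, the identity $\int(\lambda-\mathcal L)(h^2)\,dm=\int h^2d\nu$ gives
$$\mathcal E(h):=2((\lambda-\mathcal L)h,h)=\lambda\|h\|^2+\int\langle aDh,Dh\rangle\,dm+\int h^2\,d\nu.\tag{3.1}$$
Since $\frac d{dt}\|Q_th\|^2=-\mathcal E(Q_th)$, it follows that
$$\int_0^\infty\|DQ_th\|^2dt\le\kappa^{-1}\|h\|^2.\tag{3.2}$$
For vector valued functions, $\mathcal L$ and $Q_t$ act on each component, and $\mathcal E$ is summed over components.

Define
$$\Lambda_k=\lambda+4^k,\qquad\eta_k=2^k\varepsilon_k\Lambda_k^{-1/2},\qquad\eta=\Big(\sum_k\eta_k^2\Big)^{1/2}.\tag{3.3}$$
For a fixed sequence $(\varepsilon_k)\in\ell^2$, we have $\eta\to0$ as $\lambda\to\infty$, uniformly in $n$. Set also
$$\mathcal E_k(w)=\mathcal E(\Pi_kDw)+4^k\|\Pi_kDw\|^2,\qquad[w]^2=\sum_k\mathcal E_k(w).$$
Then $[\,\cdot\,]$ is a seminorm, and
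$$\mathcal E_k(w)\ge\Lambda_k\|\Pi_kDw\|^2+\kappa\|D\Pi_kDw\|^2.\tag{3.4}$$

As in the $L^2$ theory for invariant measures (see for example [DL]), we begin by differentiating the equation. Let $w\in C_b^\infty$ and $p_t=DQ_tw$. Then
$$\partial_tp_t=(\mathcal L-\lambda)p_t-Vp_t+F_t.\tag{3.5}$$
Here $V(x)$ is block diagonal, with blocks $4^k(\partial_\xi G_k)^*$, and for $z\in H_n$
$$\langle F_t,z\rangle=\tfrac12\operatorname{tr}\big((D_za)D^2Q_tw\big)-\sum_k4^k\langle(\partial_xG_k)z,\Pi_kp_t\rangle.$$
A symmetric matrix satisfies $|M^{(k)}|_2\le\sqrt2\,|\Pi_kM|_2$. So (R1) and (R2) give
$$|F_t|\le\sum_k2^k\varepsilon_k\big(|D\Pi_kp_t|_2+2^k|\Pi_kp_t|\big).$$
Abbreviate $\mathcal E_k(Q_tw)$ to $\mathcal E_k(t)$. By (3.4),
$$\|F_t\|\le c\sum_k\eta_k(\Lambda_k\mathcal E_k(t))^{1/2}\le c\eta\Big(\sum_k\Lambda_k\mathcal E_k(t)\Big)^{1/2}.\tag{3.6}$$
Taking the inner product of (3.5) with $\Pi_kp_t$ and using (R2) and (R3), we obtain
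$$\frac d{dt}\|\Pi_kp_t\|^2=-\mathcal D_k(t)+2(\Pi_kp_t,\Pi_kF_t),\qquad\kappa\mathcal E_k(t)\le\mathcal D_k(t)\le\frac2\kappa\mathcal E_k(t),\tag{3.7}$$
where $\mathcal D_k(t)=\mathcal E(\Pi_kp_t)+2(V\Pi_kp_t,\Pi_kp_t)$.

**Lemma 3.1.** *There is $\eta_*=\eta_*(\kappa)>0$ such that, if $\eta\le\eta_*$ and $w\in C_b^\infty$, then*

*(a)* $\displaystyle\int_0^\infty\sum_k\Lambda_k\mathcal E_k(Q_tw)\,dt\le c\sum_k\Lambda_k\|\Pi_kDw\|^2$;

*(b)* $\displaystyle c^{-1}\|Dw\|^2\le\int_0^\infty[Q_tw]^2dt\le c\|Dw\|^2$.

**Proof.** (a) Multiply (3.7) by $\Lambda_k$ and sum. By (3.4) and (3.6), the terms containing $F_t$ contribute at most
$$2\Big(\sum_k\Lambda_k^2\|\Pi_kp_t\|^2\Big)^{1/2}\|F_t\|\le c\eta\sum_k\Lambda_k\mathcal E_k(t).$$
Take $c\eta_*\le\kappa/2$ and integrate.

(b) The function $t\mapsto\|\Pi_kp_t\|$ is Lipschitz. Where it is positive, (3.7) and (3.4) give
$$\frac d{dt}\|\Pi_kp_t\|\le-\frac\kappa2(\Lambda_k\mathcal E_k(t))^{1/2}+\|\Pi_kF_t\|.$$
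The same holds a.e. on its zero set, because there $\mathcal E_k(t)=0$ by the definition of $\mathcal E$. Multiply by $\eta_k$, sum and integrate. The first inequality in (3.6) and Cauchy–Schwarz yield
$$\int_0^\infty\|F_t\|dt\le c\eta\Big(\|p_0\|+\int_0^\infty\|F_t\|dt\Big).$$
The integral is finite, so for small $\eta_*$ it is at most $\|p_0\|/8$.

Now sum (3.7) over $k$. This first gives $\|p_t\|\le2\|p_0\|$, and hence $2\int_0^\infty|(p_t,F_t)|dt\le\frac12\|p_0\|^2$. It then shows that $\int_0^\infty\sum_k\mathcal D_k(t)\,dt$ lies between $\frac12\|p_0\|^2$ and $\frac32\|p_0\|^2$. ∎

For the rest of the section we assume $\eta\le\eta_*$.

**Lemma 3.2.** *For $w\in C_b^\infty$,*
$$\|Dw\|^2\le c\int_0^\infty r^{-2}\|w-Q_rw\|^2dr.$$

**Proof.** Apply the upper bound in Lemma 3.1(b) to $Q_sh$, integrate in $s$, and use (3.2). This gives
$$\int_0^\infty t[Q_th]^2dt\le c\|h\|^2,\qquad h\in C_b^\infty.\tag{3.8}$$
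Put $h_r=w-Q_rw$ and $J^2=\int_0^\infty[Q_tw]^2dt<\infty$. Averaging the identity $Q_tw=Q_{t+r}w+Q_th_r$ over $r\in[t,2t]$, we get
$$[Q_tw]\le\int_2^3[Q_{\theta t}w]\,d\theta+\frac1t\int_t^{2t}[Q_th_r]\,dr.$$
By Minkowski's inequality the first term has $L^2(dt)$ norm at most $2^{-1/2}J$. By Jensen's inequality and (3.8), the squared $L^2(dt)$ norm of the second is at most
$$\int_0^\infty\!\!\int_{r/2}^r\frac{[Q_th_r]^2}t\,dt\,dr\le\int_0^\infty\frac4{r^2}\int_0^\infty t[Q_th_r]^2dt\,dr\le c\int_0^\infty\frac{\|h_r\|^2}{r^2}\,dr.$$
Absorb the first term, and use the lower bound in Lemma 3.1(b). ∎

Define
$$\mathcal Nu=\Big(|D^2u|_2^2+\sum_k4^k|\Pi_kDu|^2\Big)^{1/2}.$$

**Proposition 3.3.** *For $f\in C_b^\infty$, $\ \|\mathcal NR_\lambda f\|\le c_1\|f\|$.*

**Proof.** Use the notation above with $w=u=R_\lambda f$, so that $\partial_tp_t=-DQ_tf$. Let $A^2=\sum_k\Lambda_k\|\Pi_kp_0\|^2$. By (3.4), Lemma 3.1(a) and (3.2),
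$$A^2=2\int_0^\infty\sum_k\Lambda_k(\Pi_kp_t,\Pi_kDQ_tf)\,dt\le cA\|f\|.$$
Thus $A\le c\|f\|$, which handles the first derivatives.

By (3.5), $(\lambda-\mathcal L)p_t=DQ_tf-Vp_t+F_t$. Both $\|Vp_t\|^2$ and $\|F_t\|^2$ are at most $c\sum_k\Lambda_k\mathcal E_k(t)$. So Lemma 3.1(a) and (3.2) give
$$\int_0^\infty\|(\lambda-\mathcal L)p_t\|^2dt\le c\|f\|^2.\tag{3.9}$$
Since $Q_r$ is a contraction,
$$\|p_0-Q_rp_0\|\le2\|p_0-p_r\|+\|p_r-Q_rp_r\|\le2\int_0^r\|DQ_tf\|dt+r\|(\lambda-\mathcal L)p_r\|.$$
Hardy's inequality, (3.2) and (3.9) now imply
$$\int_0^\infty r^{-2}\|p_0-Q_rp_0\|^2dr\le c\|f\|^2.$$
Apply Lemma 3.2 to each component of $p_0=Du$ and sum. ∎

## 4. Existence

A maximal inequality for whole spectral blocks lets us work under (2.1) alone. For the Gaussian case see [LYL, Lemma 2.1].

**Lemma 4.1.** *Let $Y$ have deterministic initial value and characteristics $(\Gamma_t,v_t)$. Suppose that, for positive constants $\sigma,\mu,R$,*
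$$\Gamma_t\le\sigma^2I,\qquad\operatorname{tr}\Gamma_t-2\langle v_t,Y_t\rangle\le\mu(R-|Y_t|^2).$$
*Then $\mathbb E|Y_t|^2\le|Y_0|^2+R$, and for $s,T>0$,*
$$\mathbb P\Big(\sup_{t\le T}|Y_t|^2>|Y_0|^2+3R+\frac{4\sigma^2}\mu s\Big)\le(1+\mu T)e^{-s}.$$

**Proof.** The process $e^{\mu t}(|Y_t|^2-R)$ is a local supermartingale, bounded below on bounded intervals. This gives the first claim.

Let $\theta=\mu/(4\sigma^2)$ and $\Phi_t=\exp(\theta|Y_t|^2)$. By Itô's formula the drift of $\Phi$ is at most
$$\theta\mu\Phi_t\big(R-\tfrac12|Y_t|^2\big)\le\theta\mu Re^{2\theta R}\le\mu e^{3\theta R}.$$
Apply the maximal inequality to the nonnegative supermartingale $\Phi_t+\mu e^{3\theta R}(T-t)$, $t\le T$. ∎

Consider pairs with continuous entries such that, for some $\kappa\in(0,1]$ and $(\varepsilon_k)\in\ell^2$,
$$\begin{gathered}0\le a\le\kappa^{-1}I,\qquad|\Pi_kg(x)|\le4^k(\kappa^{-1}|\Pi_kx|+\varepsilon_k),\\ \langle\Pi_kg(x),x\rangle\ge4^k(\kappa|\Pi_kx|^2-\varepsilon_k|\Pi_kx|).\end{gathered}\tag{4.1}$$
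The operator (1.2) is of this kind, by (2.3). So is every admissible pair: compare it with a regular pair within distance 1, and replace $\varepsilon_k$ by $\varepsilon_k+2^{-k}$.

**Theorem 4.2.** *Let $(a,g)$ have continuous entries and satisfy (4.1), and let $y\in H$.*

*(a) Let $(a^L,g^L)$ be such pairs, with the same constants, and suppose each entry coincides with that of $(a,g)$ for large $L$. If $\mathbb P_L$ solves the martingale problem for $(a^L,g^L)$ from $y_L$, and $y_L\to y$, then $(\mathbb P_L)$ is tight. Every limit point solves the problem for $(a,g)$ from $y$.*

*(b) A solution from $y$ exists, and every solution satisfies $\sum_k\sup_t\mathbb E|\Pi_kX_t|^2<\infty$.*

**Proof.** Lemma 4.1 applies to $\Pi_kX$ with
$$\sigma^2=\kappa^{-1},\qquad\mu=\kappa4^k,\qquad R=\kappa^{-2}(N_k4^{-k}+\varepsilon_k^2).$$
This gives the moment bound in (b). It also gives
$$\mathbb E_L\sup_{t\le T}|\Pi_kX_t|^2\le|\Pi_ky_L|^2+C_T\big(\varepsilon_k^2+(N_k+k+1)4^{-k}\big).$$
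Hence $\mathbb E_L\sup_{t\le T}|X_t-\pi_nX_t|^2\to0$ as $n\to\infty$, uniformly in $L$. For fixed $n$ the laws of $\pi_nX$ are tight, since the covariance is bounded and the drift is at most $C_n(1+|\pi_nX|)$. So $(\mathbb P_L)$ is tight.

For a test function $f$, the function $\mathcal L^Lf$ equals $\mathcal Lf$ for large $L$, and is continuous with at most linear growth. The second moment bound therefore lets the martingale property pass to the limit. This proves (a).

For existence, replace $a$ by $\pi_La\pi_L$, and replace $\Pi_kg(x)$ by $4^k\Pi_kx$ for $k>L$. Finite dimensional theory [SV] provides an $H_L$-valued solution from $\pi_Ly$. Now apply (a). ∎

## 5. Uniqueness

We first prove a stability estimate that is uniform in the dimension.

**Proposition 5.1.** *There are $\delta_0,c_2>0$, depending only on $\kappa$, with the following property. Let $(a,g)$ be $\kappa$-regular on $H_n$, and let $\lambda$ be such that $\eta\le\eta_*$ in (3.3). Let $(a',g')$ be a Lipschitz pair within $\delta_0$ of $(a,g)$. Suppose $Y^1,Y^2$ start at the same point and have characteristics satisfying*
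$$|(\Gamma^i_t,v^i_t)-(a',g')(Y^i_t)|_*\le\delta,\qquad i=1,2,$$
*where $0<\delta\le\delta_0$. Put $S_if=\mathbb E\int_0^\infty e^{-\lambda t}f(Y^i_t)dt$. Then for $f\in C_b(H_n)$,*
$$|S_1f-S_2f|\le c_2\delta\lambda^{-1}\sup|f|.$$

**Proof.** Take $\delta_0=1/(8c_1)$. We make two reductions.

First, mollify $a$ and the $G_k$. This preserves (R1)–(R3) and the boundedness of $G_k(0,\cdot)$. So we may assume that Section 3 applies and that $(a',g')$ is within $2\delta_0$ of $(a,g)$.

Second, add to each $Y^i$ an independent random vector, constant in time and uniform on a small ball. Since $(a',g')$ is Lipschitz, the hypothesis on the characteristics still holds with $2\delta$. It suffices to prove the estimate for these processes, because we can then let the radius tend to zero.

Each measure $S_i$ now has a bounded Lebesgue density. It also has moments of all orders, because $\Gamma_t^i$ is bounded and $\langle v^i_t,Y^i_t\rangle\ge\frac\kappa2|Y^i_t|^2-C$.

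Let $\varphi$ be the probability density proportional to $(1+|x|^2)^{-2-\dim H_n}$. Use Section 3 with
$$\nu=\operatorname{Law}(Y_0^1)+\varphi\,dx,$$
so that $m$ has mass $2/\lambda$. The formal adjoint satisfies $|\mathcal L^*\varphi|\le C\varphi$. For nonnegative $f\in C_b^\infty$, therefore,
$$\int f\varphi\,dx=\int R_\lambda f\,(\lambda-\mathcal L^*)\varphi\,dx\le C\int R_\lambda f\,\varphi\,dx\le C\int f\,dm.$$
Thus $\varphi\,dx\le Cm$, and for Borel $f$,
$$(S_i|f|)^2\le S_i(f^2\varphi)\,S_i(1/\varphi)\le C\|f\|^2.$$
So $S_i=q_im$ with $q_i\in L^2(m)$. The constants $C$ depend on $n$, but we use only the finiteness of $\|q_i\|$.

Let $f\in C_b^\infty$ and $u=R_\lambda f$, and let $\mathcal L'$ be the operator of $(a',g')$. Itô's formula gives
$$\big|S_if-\mathbb Eu(Y^1_0)-S_i((\mathcal L'-\mathcal L)u)\big|\le2\delta\,S_i(\mathcal Nu).\tag{5.1}$$
Moreover
$$|(\mathcal L'-\mathcal L)u|\le2\delta_0\,\mathcal Nu,\qquad|\mathbb Eu(Y_0^1)|\le\int|f|\,dm\le(2/\lambda)^{1/2}\|f\|.$$
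Use Proposition 3.3 and the density of $C_b^\infty$ in $L^2(m)$. We obtain $\|q_i\|\le(2/\lambda)^{1/2}+4\delta_0c_1\|q_i\|$, so $\|q_i\|\le2(2/\lambda)^{1/2}$. Subtracting the two instances of (5.1) gives in the same way
$$\|q_1-q_2\|\le\tfrac14\|q_1-q_2\|+8\delta c_1(2/\lambda)^{1/2}.$$
The result follows, since $\|f\|\le(2/\lambda)^{1/2}\sup|f|$. ∎

**Theorem 5.2.** *For an admissible pair, the martingale problem has a unique solution from every $y\in H$. The solution depends weakly continuously on $y$.*

**Proof.** By Theorem 4.2 it is enough to prove uniqueness. Let $(a,g)$ be the pair, and fix a $\kappa$-regular reference pair within $\delta_0/2$ of it. Choose $\lambda_*$ so that the reference pair has $\eta\le\eta_*$ for all $\lambda\ge\lambda_*$ and all $n$.

Let $0<\delta\le(\delta_0\wedge\kappa)/2$. Take a $\kappa$-regular pair $(a',g')$ within $\delta$ of $(a,g)$, with sequence $(\varepsilon_k')$.

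Let $X$ be a solution from $y$. By Lévy's theorem, the martingale part of $\pi_nX$ is $\int\operatorname{Ch}(\pi_na(X_t)\pi_n)\,dW_t$ for an $H_n$-valued Brownian motion $W$. On the same space, solve
$$dY_t=\operatorname{Ch}(\Gamma_t)\,dW_t-v_t\,dt,\qquad Y_0=\pi_ny,$$
in $H_n$, where
$$\Gamma_t=\pi_n\big(a'(Y_t)+(a-a')(X_t)\big)\pi_n,\qquad v_t=\pi_n\big(g'(Y_t)+(g-g')(X_t)\big).$$
The spectrum of $\Gamma_t$ lies in $[\kappa/2,2/\kappa]$. The coefficients are adapted and uniformly Lipschitz in $Y_t$, so there is a unique solution.

We show that $Y$ approximates $X$ as $n\to\infty$. Let $\Delta=Y-\pi_nX$ and $w_k=(\Lambda+4^k)^{-1}$, with $\Lambda$ to be chosen. By (R2) and (R3), for $k\le n$,
$$2\langle\Pi_k(g'(Y)-g'(X)),\Pi_k\Delta\rangle\ge4^k\big(\kappa|\Pi_k\Delta|^2-\kappa^{-1}\varepsilon_k'^2|Y-X|^2\big).$$
Combine this with (R1), Lemma 2.3 and Itô's formula. The drift of $e^{-\kappa\Lambda t}\sum_{k\le n}w_k|\Pi_k\Delta_t|^2$ is then at most
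$$e^{-\kappa\Lambda t}\Big(-\kappa|\Delta_t|^2+c(\kappa)|Y_t-X_t|^2\sum_k4^k\varepsilon_k'^2w_k\Big).$$
Choose $\Lambda$, independent of $n$, so that $c(\kappa)\sum_k4^k\varepsilon_k'^2w_k\le\kappa/2$. Since $\Delta_0=0$ and $|Y-X|^2=|\Delta|^2+|X-\pi_nX|^2$, we get
$$\mathbb E\int_0^\infty e^{-\kappa\Lambda t}|Y_t-X_t|^2dt\le2\,\mathbb E\int_0^\infty e^{-\kappa\Lambda t}|X_t-\pi_nX_t|^2dt.\tag{5.2}$$
The right side tends to zero by Theorem 4.2(b).

Now make this construction for two solutions $X^1,X^2$ from $y$. Proposition 5.1 applies to the resulting processes, with the reference pair and $(a',g')$ both restricted and projected to $H_n$. Let $f$ be bounded and Lipschitz on $H$, and let $\lambda\ge\lambda_*$. By (5.2), $Y^i\to X^i$ in measure on bounded time intervals. Letting $n\to\infty$ therefore gives
$$\Big|\int_0^\infty e^{-\lambda t}\big(\mathbb Ef(X^1_t)-\mathbb Ef(X^2_t)\big)dt\Big|\le c_2\delta\lambda^{-1}\sup|f|.$$
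Neither $c_2$ nor $\lambda_*$ depends on $\delta$, so the left side vanishes.

By Laplace inversion and path continuity, $X^1_t$ and $X^2_t$ have the same law for every $t$. This holds for every starting point. The usual conditioning argument ([SV, Theorem 6.2.3], [EK, Theorem 4.4.2]) then gives uniqueness on path space. ∎

We return to the operator (1.2). For $K\subset H$, a symmetric matrix valued function $\hat a$, and $j\in I_k$, define
$$\omega_k(\hat a,K)=\sup|\hat a^{(k)}(x)-\hat a^{(k)}(x')|_2,\qquad\beta_j(K)=\sup|b_j(x)-b_j(x')|.$$
Both suprema are over $x,x'\in K$ with $|x-x'|\le2^{-k}$.

**Proposition 5.3.** *Let $K$ be compact and convex, with $0\in K$. Suppose $a=\hat a+\check a$, where $\check a$ is continuous into the symmetric Hilbert–Schmidt matrices and $\sum_k\omega_k(\hat a,K)^2<\infty$. Suppose also that for some $(\rho_k)\in\ell^2$,*
$$4^k\sum_{j\in I_k}\beta_j(K)^2x_j^2\le\rho_k^2,\qquad x\in K,\ k\ge0.\tag{5.3}$$
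*Then the coefficients of (1.2) agree on $K$ with those of an admissible pair.*

**Proof.** Let $\psi$ be the nearest point projection onto $K$, which is 1-Lipschitz. Write $\omega_k=\omega_k(\hat a,K)$.

A segment $[x,x']\subset K$ can be cut into at most $1+2^k|x-x'|$ pieces of length at most $2^{-k}$. Hence
$$|\hat a^{(k)}(x)-\hat a^{(k)}(x')|_2^2\le2\omega_k^2(1+4^k|x-x'|^2).$$
By Lemma 2.2 there is a $\sqrt2\,2^k\omega_k$-Lipschitz function $A_k$ with $|A_k-\hat a^{(k)}|_2\le\omega_k$ on $K$. It takes values in the symmetric matrices supported on $\{i\vee j\in I_k\}$. Define $a^0=\sum_kA_k\circ\psi$ entrywise.

For the drift, fix $k$ and define $h:K\to E_k$ by
$$h_j(x)=(1-\kappa_04^{-k}\lambda_jb_j(x))x_j,\qquad j\in I_k.$$
Put $q=1-\kappa_0^2$ and $r_k=\rho_k/\kappa_0$. We have $\kappa_04^{-k}\lambda_j\le1$. So (2.3), (5.3) and the same subdivision give
$$|h(x)-h(x')|\le q|\Pi_k(x-x')|+\sqrt2\,\rho_k(|x-x'|^2+4^{-k})^{1/2}.$$
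Since $(qs+t)^2\le qs^2+t^2/(1-q)$,
$$|h(x)-h(x')|^2\le q|\Pi_k(x-x')|^2+2r_k^2|x-x'|^2+2r_k^24^{-k}.$$
Apply Lemma 2.2 with $\iota(x)=(\sqrt q\,\Pi_kx,\sqrt2\,r_kx)$ and $r=2^{-k}r_k$, and set
$$G_k(\xi,x)=\kappa_0^{-1}\Big(\xi-\tilde h\big(\sqrt q\,\xi,\sqrt2\,r_k\psi(x)\big)\Big).$$
We have $1-\sqrt q\ge\kappa_0^2/2$ and $|\tilde h(0,0)|\le r_k$. So (R2)–(R4) hold with $\kappa=\kappa_0/2$ and $\varepsilon_k=Cr_k$.

Let $\Pi_kg^0(x)=4^kG_k(\Pi_kx,x)$ and $g_j(x)=\lambda_jb_j(x)x_j$. Then
$$2^{-k}|\Pi_k(g-g^0)|\le r_k/\kappa_0\quad\text{on }K.$$

The remainder $\mathcal R=(a-a^0,g-g^0)$ is continuous on $K$ for the norm $|\cdot|_*$. Indeed, apart from $\check a$, it is an orthogonal sum of continuous terms with square summable supremum norms. By compactness and the Stone–Weierstrass theorem, $\mathcal R$ is uniformly within $\delta$ of a Lipschitz function $\mathcal R^\delta$ on $K$ with finitely many nonzero entries.

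The pair $(a^0,g^0)+\mathcal R\circ\psi$ agrees with $(a,g)$ on $K$, and its matrix is $a\circ\psi$. It is within $\delta$ of $(a^0,g^0)+\mathcal R^\delta\circ\psi$. For $\delta\le\gamma/2$ the latter pair is $\kappa$-regular: ellipticity follows from (2.2), and only finitely many $\varepsilon_k$ need to be enlarged. ∎

Here is the main theorem.

**Theorem 5.4.** *Assume (2.1) and (2.2), and let $y\in H$. Suppose $a=\hat a+\check a$, where $\check a$ is continuous from $H$ into the symmetric Hilbert–Schmidt matrices and may be zero. Suppose that for every compact $K\subset H$:*

*(a)* $\displaystyle\sum_k\omega_k(\hat a,K)^2<\infty$;

*(b)* $\displaystyle\sum_j(1+\lambda_jy_j^2)\,\beta_j(K)^2<\infty$;

*(c)* $\displaystyle\sum_kk\max_{j\in I_k}\beta_j(K)^2<\infty$, *an empty maximum being zero.*

*Then the martingale problem for (1.2) has exactly one solution from $y$.*

**Proof.** Existence is Theorem 4.2. Let $\mathbb P_1,\mathbb P_2$ be solutions, and fix $T,\epsilon>0$. By tightness there is a compact convex set $K_0$, containing $0$ and $y$, that contains the path on $[0,T]$ with probability at least $1-\epsilon$ under both laws.

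Write $\beta_j=\beta_j(K_0)$. For each $k$ such that the $\beta_j$, $j\in I_k$, are not all zero, Lemma 4.1 applies to $(2^k\beta_jX^j)_{j\in I_k}$ with
$$\mu=2\kappa_04^k,\qquad\sigma^2=\gamma^{-1}4^k\max_{I_k}\beta_j^2,\qquad R=(2\kappa_0\gamma)^{-1}\sum_{I_k}\beta_j^2.$$
Take $s=s_0+2k$. Since $4<e^2$, the exceptional probabilities sum to less than $\epsilon$ when $s_0$ is large. Put
$$\rho_k^2=C\sum_{I_k}(1+\lambda_jy_j^2)\beta_j^2+C(s_0+2k)\max_{I_k}\beta_j^2,$$
with $C$ large. This is summable by (b) and (c). Under both laws, with probability at least $1-2\epsilon$, the path stays up to time $T$ in the compact convex set
$$K=\Big\{x\in K_0:\ 4^k\sum_{I_k}\beta_j^2x_j^2\le\rho_k^2\text{ for all }k\Big\}.$$
Note that $K$ contains $0$ and $y$.

Proposition 5.3 gives an admissible pair that agrees with (1.2) on $K$. Let $\bar{\mathbb P}_x$ be its solutions, which are unique and measurable in $x$ by Theorem 5.2. Let $\tau=T\wedge\inf\{t:X_t\notin K\}$. Run $\mathbb P_i$ until $\tau$ and continue with $\bar{\mathbb P}_{X_\tau}$. The resulting process solves the martingale problem for the admissible pair, so its law is $\bar{\mathbb P}_y$.

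Hence $|\mathbb P_1(A)-\mathbb P_2(A)|\le4\epsilon$ for every event $A$ determined by the path on $[0,T]$. Since $\epsilon$ and $T$ are arbitrary, $\mathbb P_1=\mathbb P_2$. ∎

For $j\in I_k$ we have $2^{-k}\le2\lambda_j^{-1/2}$, and moduli of continuity on $H$ are subadditive. So (1.3) implies (a) and (b), and the logarithmic bound stated after (1.3) implies (c).

**Corollary 5.5.** *Assume (2.1) and (2.2), and let $\alpha\in(0,1]$. Suppose that either*
$$\sum_{i\le j}|a_{ij}|_{C^\alpha}^2\lambda_j^{-\alpha}<\infty,$$
*or*
$$\sum_j\lambda_j^{-\alpha}<\infty\quad\text{and}\quad\sup_j|(a(x)-a(x'))e_j|\le C|x-x'|^\alpha.$$
*If $\sup_j|b_j|_{C^\alpha}<\infty$, there is a unique solution from each $y$ with*
$$\sum_j(1+\lambda_jy_j^2)\,|b_j|^2_{C^\alpha}\lambda_j^{-\alpha}<\infty.$$
*If $|b_j|_{C^\alpha}\le C\lambda_j^{(\alpha-1)/2}$, this includes every $y\in H$.*

**Proof.** Take $\check a=0$. In the first case,
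$$\omega_k(a,H)^2\le2\cdot4^{-k\alpha}\sum_{j\in I_k}\sum_{i\le j}|a_{ij}|_{C^\alpha}^2.$$
In the second, $\omega_k(a,H)^2\le CN_k4^{-k\alpha}$. Either bound gives (a). Conditions (b) and (c) follow from $\beta_j(H)\le2^{-k\alpha}|b_j|_{C^\alpha}$. Under the last hypothesis, the series involving $y$ is at most $C\sum_j(\lambda_j^{-1}+y_j^2)$. ∎

In particular, (1.4) together with (2.1) and (2.2) gives uniqueness from every point of $H$. This contains [ABGP, Theorem 5.7].

**Example 5.6.** Let $b_j=1$ and $\lambda_j\asymp j^p$ with $p>1$, and suppose $\sup_{i,j}|a_{ij}|_{C^\alpha}<\infty$.

Suppose first that $a_{ij}$ depends only on the coordinates within a fixed distance of both $i$ and $j$, as in [ABGP, Example 5.8]. Hölder's inequality gives $\omega_k(a,H)^2\le CN_k^{1-\alpha}4^{-k\alpha}$, and $N_k\le C4^{k/p}$. So uniqueness holds for $\alpha>1/(p+1)$. The hypothesis in [ABGP] requires $\alpha>2/p$.

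Suppose instead that $p=2$ and $|a_{ij}|\le C(1+|i-j|)^{-r}$ with $r>1$, as in [BP]. Then
$$\omega_k(a,H)^2\le C2^k\sum_{d\ge1}\big(4^{-k\alpha}\wedge d^{-2r}\big)\le C2^{k(1-2\alpha+\alpha/r)}.$$
So uniqueness holds for $\alpha>1/2$ and $r>\alpha/(2\alpha-1)$. Neither the Toeplitz form nor the strengthened Hölder condition of [BP, Theorem 2.1] is needed.

## 6. Nonuniqueness

In the examples below, each group of coordinates responds to a statistic of the next group, so that information can enter from infinity. This mechanism goes back to the $g$-measures of Bramson and Kalikow [BK]; see also [BHS]. A cascade of modes is used for singular drifts in [LYL]. Write $\phi(r)=(r\vee0)\wedge1$.

**Theorem 6.1.** *Assume (2.1), and let $0\le\varepsilon_j\le1$ with $\sum\varepsilon_j^2=\infty$. There are Lipschitz functions $h_j:H\to[1,1+\varepsilon_j]$, each depending on finitely many coordinates, with the following property. In each of the two cases*

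*(i) $a=\operatorname{diag}(h_j)$ and $b_j=1$,*

*(ii) $a=I$ and $b_j=1/h_j$,*

*the martingale problem has a continuum of mutually singular solutions from every $y\in H$.*

**Proof.** Partition $\mathbb N$ into consecutive finite intervals $J_l$ such that the numbers $s_l=(\sum_{J_l}\varepsilon_j^2)^{1/2}$ are at least 1, and at least $20^l$ for large $l$. Set
$$\Theta_l(x)=s_l^{-2}\sum_{j\in J_l}\varepsilon_j(2\lambda_jx_j^2-1),\qquad h_j=1+\varepsilon_j\phi(\Theta_{l+1})\quad(j\in J_l).$$
Where $\Theta_l\le1$ we have $\sum_{J_l}\varepsilon_j\lambda_jx_j^2\le\sum_{J_l}\varepsilon_j$, and so
$$|D\Theta_l|^2\le16s_l^{-4}\max_{J_l}(\varepsilon_j\lambda_j)\sum_{J_l}\varepsilon_j.\tag{6.1}$$
Hence each $h_j$ is Lipschitz.

Fix $\theta\in[0,1]$ and $L$. Replace $\phi(\Theta_{l+1})$ by $\theta$ for $l\ge L$, and let $X$ solve the modified problem from $y$. Write $\bar{\mathbb E}\xi=\mathbb E\int_0^\infty e^{-t}\xi_t\,dt$. Constants $C$ below do not depend on $j,l,L$ or $\theta$.

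The processes $U_j=2\lambda_j(X^j)^2$ satisfy
$$dU_j=2\lambda_j(a_{jj}-b_jU_j)\,dt+dM_j,$$
where the $M_j$ are orthogonal martingales with $d\langle M_j\rangle\le16\lambda_jU_j\,dt$. For $r\in[1,2]$, put
$$M_j^r(t)=\int_0^te^{-r\lambda_j(t-s)}dM_j(s).$$
Since $a_{jj}\le2$ and $b_j\ge\frac12$,
$$U_j(t)\le2\lambda_jy_j^2e^{-\lambda_jt}+4+M_j^1(t).\tag{6.2}$$
It follows that $\bar{\mathbb E}U_j\le C$, and then that $\bar{\mathbb E}(M_j^r)^2\le C$.

Let $q_j=1+\theta\varepsilon_j$. Take $r_j=2$ in case (i) and $r_j=2/q_j$ in case (ii). Let $\chi_l=1_{(l<L)}|\phi(\Theta_{l+1}(X))-\theta|$, which is at most 1. For $j\in J_l$,
$$2(a_{jj}-b_jU_j)=-r_j(U_j-q_j)+Z_j,\qquad|Z_j|\le2\varepsilon_j\chi_l(1+U_j).$$
Therefore
$$U_j(t)-q_j=(U_j(0)-q_j)e^{-r_j\lambda_jt}+M_j^{r_j}(t)+\lambda_j\int_0^te^{-r_j\lambda_j(t-s)}Z_j(s)\,ds.$$
Multiply by $\varepsilon_js_l^{-2}$ and sum over $J_l$. The left side becomes $\Theta_l(X_t)-\theta$. We bound the three terms on the right in $L^1(\bar{\mathbb E})$.

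The first contributes at most $2s_l^{-2}\sum_j(y_j^2+\lambda_j^{-1})$. By orthogonality, the second contributes at most $C/s_l$. By (6.2) and orthogonality again, the third contributes at most
$$2\,\bar{\mathbb E}\Big[\chi_ls_l^{-2}\sum_{J_l}\varepsilon_j^2(1+U_j)\Big]\le10\,\bar{\mathbb E}\chi_l+C/s_l.$$
So the numbers $d_l=\bar{\mathbb E}|\Theta_l(X)-\theta|$ satisfy
$$d_l\le C/s_l+10\cdot1_{(l<L)}d_{l+1}.$$
Downward induction gives $d_l\le C20^{-l}$, uniformly in $L$.

Let $L\to\infty$ along a subsequence. By Theorem 4.2(a) and lower semicontinuity, we obtain a solution $\mathbb P^\theta$ of the unmodified problem that satisfies the same bounds. Under $\mathbb P^\theta$, almost surely, $\Theta_l(X_t)\to\theta$ for a.e. $t$. Different values of $\theta$ therefore give mutually singular laws. ∎

**Corollary 6.2.** *Fix $(\lambda_j)$ satisfying (2.1).*

*(a) Let $\bar\omega_k\ge0$ and $y\in H$. Uniqueness from $y$ holds for all operators satisfying (2.2) with $b_j=1$ and $\omega_k(a,H)\le\bar\omega_k$ if and only if $\sum_{k:I_k\ne\emptyset}\bar\omega_k^2<\infty$.*

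*(b) Suppose $\lambda_j$ grows at most polynomially, and let $\bar\beta_j\ge0$ be nonincreasing. Uniqueness from $0$ holds for all operators satisfying (2.2) with $a=I$ and $\beta_j(H)\le\bar\beta_j$ if and only if $\sum\bar\beta_j^2<\infty$.*

**Proof.** Sufficiency follows from Theorem 5.4. In part (b), monotonicity gives $\bar\beta_j^2\le C/j$. This is bounded by a constant times a negative power of $\lambda_j$, so hypothesis (c) holds.

For necessity in (a), use Theorem 6.1(i) with $\varepsilon_j=\bar\omega_k\wedge1$ at one index of each nonempty $I_k$, and $\varepsilon_j=0$ elsewhere. For (b), use Theorem 6.1(ii) with $\varepsilon_j=\bar\beta_j\wedge1$. ∎

**Example 6.3.** The power $\lambda_j^{-\alpha}$ in Corollary 5.5 is best possible, both for $a$ and for $b$. Let $\lambda_j=j^p$ and $\varepsilon_j=j^{\tau-1/2}$, where $0<\tau<\frac12$. In the proof of Theorem 6.1 we may take $J_l=[M^{l-1},M^l)$, for an integer $M$ with $M^\tau>20$.

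By (6.1), $\phi(\Theta_{l+1})$ has Lipschitz constant at most $C\lambda_j^{1/2}$ for $j\in J_l$. Thus
$$|1/h_j|_{C^\alpha}\le|h_j|_{C^\alpha}\le C\varepsilon_j\lambda_j^{\alpha/2}.$$
Given $\delta>0$, the choice $2\tau<p\delta$ makes $\sum|h_j|^2_{C^\alpha}\lambda_j^{-\alpha-\delta}$ finite. Given $\alpha<1/p$, the choice $2\tau\le1-p\alpha$ makes $\sup_j|h_j|_{C^\alpha}$ finite. In both cases uniqueness fails from every point.

**Example 6.4.** The term $\lambda_jy_j^2$ cannot be dropped from Theorem 5.4(b). Let $\lambda_{2k-1}=\lambda_{2k}=4^k$, $\rho_k=2^{-k/3}$ and $A=12e^7$. Put
$$d_k(x)=x_{2k}-x_{2k-1},\qquad\chi_k=\phi(A\rho_k^{-2}d_k-1),$$
$$a=I,\qquad b_{2k}=1,\qquad b_{2k-1}=1+\rho_k\chi_{k+1}.$$
Since $\beta_j(H)\le\rho_k$ on $I_k$, Theorem 5.4 gives uniqueness from $0$. We show that uniqueness fails from the point with $y_{2k-1}=y_{2k}=\rho_k$.

Replace $\chi_{k+1}$ by $\theta\in\{0,1\}$ for $k\ge L$, and take a solution from $y$. Variation of constants gives
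$$d_k(X_t)=\xi_k(t)+\rho_k\int_0^t4^ke^{-4^k(t-s)}\chi_{k+1}(X_s)X_s^{2k-1}ds,$$
$$X_t^{2k-1}\ge\rho_ke^{-2\cdot4^kt}+\xi_k'(t).$$
Here $\xi_k$ and $\xi_k'$ start at zero and solve linear equations with damping at least $4^k$ and variance rate at most 2. By Lemma 4.1 there is a $k_1$, independent of $L$ and $\theta$, such that with probability at least $\frac34$,
$$\sup_{t\le1}\big(|\xi_k(t)|\vee|\xi_k'(t)|\big)\le k2^{-k}\le\rho_k^2/A\qquad\text{for all }k\ge k_1.$$
On this event we argue downward from $k=L$ to $k=k_1$.

If $\theta=0$, then at each step $d_k(X)=\xi_k$, and so $\chi_k(X)=0$ on $[0,1]$.

If $\theta=1$, suppose $\chi_{k+1}(X)=1$ on $[4^{-k-1},2\cdot4^{-k-1}]$. We have $X^{2k-1}\ge e^{-5}\rho_k$ on $[0,2\cdot4^{-k}]$. Hence, for $t\in[4^{-k},2\cdot4^{-k}]$,
$$d_k(X_t)\ge\big(\tfrac14e^{-7}-A^{-1}\big)\rho_k^2=2\rho_k^2/A,$$
and so $\chi_k(X_t)=1$ on that interval.

Let $L\to\infty$ and use Theorem 4.2(a). We obtain two solutions from $y$. At time $4^{-k_1}$ they give probability at least $\frac34$ to the disjoint closed sets $\{d_{k_1}\le\rho_{k_1}^2/A\}$ and $\{d_{k_1}\ge2\rho_{k_1}^2/A\}$, respectively.

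**Remark 6.5.** We do not know whether hypothesis (c) of Theorem 5.4 can be omitted. It is used only to obtain (5.3) uniformly in time. It holds automatically when the $b_j$ have bounded Hölder norms of some positive order, and in the setting of Corollary 6.2(b). Corollary 5.5 and Example 6.3 also leave undecided the case of bounded Hölder norms of order exactly $1/p$.
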